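\documentclass[a4paper,article]{memoir}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}
\newcommand{\D}{\,\textup{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\en}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\setlrmarginsandblock{3cm}{3cm}{*}
\checkandfixthelayout
\numberwithin{equation}{chapter}
\title{Unconditional local monotonicity for the Yang-Mills-Higgs flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A local monotonicity formula is shown to hold for every smooth solution of the Yang-Mills-Higgs flow on a heat ball, in all dimensions $n\geq2$, on evolving Riemannian manifolds and with no summability condition at the vertex. The monotone quantity is non-negative and controls the energy. On $\mathbb{R}^n$ and for semiconvex potentials, its smallness on a single heat ball of exponent $m$ bounds the curvature up to the vertex if and only if $m>4$.
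\end{abstract}

\chapter{Introduction}
We study the Yang-Mills-Higgs flow near a possibly singular point $(X,0)$ of space-time, using nothing about the solution outside a heat ball with vertex at that point. We first fix notation.

Let $G$ be a compact Lie group whose Lie algebra $\mathfrak{g}\neq0$ carries an invariant inner product, and let $V$ be a finite-dimensional orthogonal representation of $G$. Since all of our questions are local, we work with the trivial $G$-bundle over a Riemannian manifold $(M,g)$ of dimension $n\geq2$. A \textit{pair} $(A,u)$ consists of a connection $A$, with curvature $F$, and a $V$-valued function $u$. All covariant derivatives are denoted by $\nabla$, and repeated indices are summed in an orthonormal frame. Given a non-negative potential $W\in C^1(\mathbb{R})$, put $U(v)=W(|v|^2)$ for $v\in V$ and write $U'$ for the gradient of $U$. The \textit{energy density} of a pair is
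\[
\en=\tfrac12\left(|F|^2+|\nabla u|^2\right)+U(u),\qquad |F|^2=\sum_{i<j}|F_{ij}|^2,
\]
and the \textit{Yang-Mills-Higgs flow} is the system
\begin{equation}\label{ymhf}\tag{YMHF}
\partial_tA_j=\nabla_iF_{ij}-u\odot\nabla_ju,\qquad \partial_tu=\nabla_i\nabla_iu-U'(u),
\end{equation}
where $\langle\Xi,v_1\odot v_2\rangle=\langle\Xi\cdot v_1,v_2\rangle$ for $\Xi\in\mathfrak{g}$. The case $u=0$, $W=0$ is the \textit{Yang-Mills flow}. We write
\[
\tau=-t,\qquad Z=(\partial_tA,\partial_tu),\qquad \cF_Y=(\iota_YF,\nabla_Yu)\quad\text{for }Y\in TM.
\]

Gaussian monotonicity formulae for flows of this kind go back to Struwe \cite{St}. They are due to Chen and Shen \cite{CS} and Hamilton \cite{Ha} for the Yang-Mills flow, and to Hong for (\ref{ymhf}) (see \cite[\S1]{Af16}). Such formulae involve either the whole manifold or error terms from a cut-off. Ecker \cite{Ec01,Ec05} found exact local formulae for the mean curvature and harmonic map flows by integrating over heat balls; see also \cite{EKNT}. The corresponding result for (\ref{ymhf}) on $\mathbb{R}^n$ is due to Afuni \cite[Theorem 3.3]{Af16}. With $\xi=(x-X)/2t$, $S=Z+\cF_\xi$ and $E_r=\{|x-X|^2<2(n-4)\tau\log(r^2/4\pi\tau)\}$, it reads
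\begin{equation}\label{afuni}
\frac{\D}{\D r}\left(\frac1{r^{n-4}}\iint_{E_r}\Big(\frac{n-4}{2\tau}\,\en-\langle\cF_\xi,S\rangle\Big)\right)
=\frac{n-4}{r^{n-3}}\iint_{E_r}\Big(|S|^2+\frac{|\nabla u|^2+4U(u)}{2\tau}\Big).
\end{equation}
The hypotheses are that $n>4$ and that $\en$ is summable, up to time $0$, on a cylinder containing the heat balls. Afuni later extended the formula to evolving manifolds \cite{Af19} and derived local regularity criteria for the Yang-Mills flow in dimensions $n>4$ \cite{Af21}. As far as we know, all previous versions of (\ref{afuni}) require $n>4$ and some summability near the vertex.

Our aim is to remove both restrictions. We use heat balls of an arbitrary exponent $m>0$ in place of $n-4$, and we interpret the integral on the left of (\ref{afuni}) as the lower limit of its truncations in time. The resulting quantity $\cM(r)$ lies in $[0,\infty]$. We prove the following.
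\begin{enumerate}
\item The integrated form of (\ref{afuni}) holds, as an equality, for every smooth solution on a heat ball, in every dimension and for evolving metrics. Moreover, $\cM(r)$ bounds the Gaussian energy inside the heat ball at all times, although its integrand has no sign (Theorem \ref{main}).
\item On $\mathbb{R}^n$, if $U$ is semiconvex and $m>4$, smallness of the single number $\cM(r)$ bounds $F$ and $\nabla u$ up to the vertex on heat balls of any exponent $m'<(m-4)/2$ (Theorem \ref{reg}). The usual $\eps$-regularity theorems \cite{CS,HT,CCH} use the energy on a full parabolic cylinder; here the solution need not be defined on one.
\item The lower limit cannot be replaced by a limit, even when it is finite, and neither $m>4$ nor $m'<(m-4)/2$ can be relaxed (Theorem \ref{sharp}).
\end{enumerate}
The main new ingredient is Lemma \ref{key}, which estimates the energy \textit{backward} in time and takes the place of the forward estimates on cylinders in \cite{Af16}.

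\chapter{Heat balls and a weighted energy identity}\label{balls}
Let $g=g(t)$ depend smoothly on $t$ up to and including $t=0$. Fix $X\in M$ and a real number $m>0$, and let $d(\cdot,t)$ be the $g(t)$-distance from $X$. For $t<0$ and $r>0$ set
\[
f=\frac{d^2}{4\tau},\qquad \sigma_r(t)=\frac m2\log\frac{r^2}{4\pi\tau},\qquad E_r=E^m_r=\{(x,t):t<0,\ f<\sigma_r\}.
\]
We call $E_r^m$ the \textit{heat ball of exponent $m$}. Varying the exponent is a familiar device for linear equations, going back to Kuptsov (cf.\ \cite{GL}). The derivative $\sigma':=\partial_t\sigma_r=m/2\tau$ does not depend on $r$.

We fix $r_0>0$ and $\kappa\geq0$ with $\kappa r_0^2\leq1$ such that $E_{r_0}$ is relatively compact in space-time, $d^2$ is smooth on $E_{r_0}$, and
\begin{equation}\label{geom}
|\partial_tg|\leq\kappa,\qquad|\partial_td^2|\leq\kappa d^2,\qquad\left|\tfrac12\nabla^2d^2-g\right|\leq\kappa d^2\qquad\text{on }E_{r_0},
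\end{equation}
tensors being measured in the operator norm. Since $d^2\leq mr^2/2\pi e$ on $E_r$, such a choice is always possible. On $\mathbb{R}^n$ we take $\kappa=0$, and $r_0$ is arbitrary.

Let $\xi=-\nabla f$, $L=\partial_t+\xi\cdot\nabla$ and $S=Z+\cF_\xi$. On $E_{r_0}$ we have
\begin{equation}\label{eik}
|\nabla f|^2=\frac f\tau=\frac{2\sigma'f}{m},\qquad Lf=\frac{\partial_td^2}{4\tau},\qquad |Lf|\leq\kappa f,\qquad \kappa\sigma_{r_0}\leq\frac{\sigma'}4,
\end{equation}
the last because $\tau\log(r_0^2/4\pi\tau)\leq r_0^2/4\pi e$. Define the weights
\[
\omega(t)=\exp\Big(3n\kappa\int_t^0(1+\sigma_{r_0})\Big),\qquad
\Phi=\omega\,(4\pi\tau)^{\frac{4-n}2}e^{-f},\qquad
p=\omega\,(4\pi\tau)^{\frac{m+4-n}2},
\]
so that $\Phi e^{f-\sigma_r}=r^{-m}p$. The symmetric tensor $Q(Y,Y')=\langle\cF_Y,\cF_{Y'}\rangle$ satisfies
\begin{equation}\label{Q}
0\leq Q\leq2\en g,\qquad \tr Q=4\en-|\nabla u|^2-4U(u).
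\end{equation}
The \textit{dissipation} is
\[
\cD=|S|^2+\frac{|\nabla u|^2+4U(u)}{2\tau}+\mathcal{R},
\]
where
\[
\mathcal{R}=\Big\langle Q-\en g,\ \frac{g-\frac12\nabla^2d^2}{2\tau}+\frac12\partial_tg\Big\rangle+\Big(Lf-\frac{\omega'}\omega\Big)\en.
\]
On $\mathbb{R}^n$ we have $\omega=1$ and $\mathcal{R}=0$. In general the eigenvalues of $Q-\en g$ lie in $[-\en,\en]$, so on $E_{r_0}$
\[
\mathcal{R}\geq\kappa\left(3n(1+\sigma_{r_0})-n(2f+\tfrac12)-f\right)\en\geq0,\qquad\text{whence}\qquad\cD\geq|S|^2.
\]

Single integrals over $M$ are taken with respect to the volume measure of $g(t)$, and double integrals are over space-time. The following is the usual computation behind Gaussian monotonicity (cf.\ \cite{Ha,Af16}).

\begin{lem}\label{ident}
Let $\chi$ be locally Lipschitz and, over compact time intervals, compactly supported in an open subset of $\{t<0\}$ on which $d^2$ is smooth and $(A,u)$ is a smooth solution of \textup{(\ref{ymhf})}. Then $\int\en\Phi\chi$ is locally Lipschitz in $t$ and, for almost every $t$,
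\begin{equation}\label{basic}
\frac{\D}{\D t}\int\en\Phi\chi=\int\Phi\left(\en\,L\chi-\langle\cF_{\nabla\chi},S\rangle-\chi\cD\right).
\end{equation}
\end{lem}
\begin{proof}
Write $\langle\cF,Z\rangle$ for the one-form $Y\mapsto\langle\cF_Y,Z\rangle$ and for its dual vector field. From $\partial_tF_{ij}=\nabla_i\partial_tA_j-\nabla_j\partial_tA_i$, $\partial_t\nabla_iu=\nabla_i\partial_tu+\partial_tA_i\cdot u$ and (\ref{ymhf}) we obtain
\begin{equation}\label{energy}
\partial_t\en=\Div\langle\cF,Z\rangle-|Z|^2-\tfrac12\langle Q,\partial_tg\rangle.
\end{equation}
The Bianchi identity and $[\nabla_i,\nabla_j]u=F_{ij}\cdot u$ give
\[
\nabla_i(Q-\en g)_{ij}=\langle\nabla_iF_{ik}-u\odot\nabla_ku,F_{jk}\rangle+\langle\nabla_i\nabla_iu-U'(u),\nabla_ju\rangle=\langle\cF_j,Z\rangle.
\]
The vector field $Y=\langle\cF,S\rangle-\en\xi=\langle\cF,Z\rangle+(Q-\en g)\xi$ therefore satisfies, as $\nabla\Phi=\Phi\xi$,
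\[
\Phi^{-1}\Div(\Phi Y)=\Div\langle\cF,Z\rangle+2\langle\cF_\xi,Z\rangle+|\cF_\xi|^2-\en|\xi|^2-\langle Q-\en g,\nabla^2f\rangle.
\]
Together with (\ref{energy}), this yields
\begin{align*}
&\partial_t(\en\Phi)+\tfrac12\en\Phi\tr\partial_tg-\Div(\Phi Y)\\
&\qquad=-\Phi\left(|S|^2+\langle Q-\en g,\tfrac12\partial_tg-\nabla^2f\rangle-\en\,L\log\Phi\right)=-\Phi\cD,
\end{align*}
where the last step uses (\ref{Q}) and $L\log\Phi=\omega'/\omega+(n-4)/2\tau-Lf$. Multiply by $\chi$ and integrate by parts.
\end{proof}

Now let $(A,u)$ be a smooth solution on $E_{r_0}$. For $0<r<r_0$ and $-r^2/4\pi<t_1<0$ define
\begin{equation}\label{defM}
\begin{split}
\cM(r,t_1)&=\frac1{r^m}\iint_{E_r\cap\{t<t_1\}}p\left[\Big(\frac m{2\tau}-\frac{\partial_td^2}{4\tau}\Big)\en-\langle\cF_\xi,S\rangle\right],\\
\cM(r)&=\liminf_{t_1\nearrow0}\cM(r,t_1).
\end{split}
\end{equation}
Each truncated integral is finite, since its domain is relatively compact in $E_{r_0}$. On $\mathbb{R}^n$ with $m=n-4$ we have $p=1$, and the integrand is that on the left of (\ref{afuni}). We also set
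\[
w_r=(1-e^{f-\sigma_r})_+,\qquad J_r(t)=\int\en\Phi w_r,\qquad N(r)=\iint_{E_r}\Phi w_r\cD\in[0,\infty].
\]
The next proposition has counterparts for the mean curvature flow in \cite{Ec01,Ku}.

\begin{prop}\label{trunc}
For $r$ and $t_1$ as above,
\begin{gather}
\cM(r,t_1)=J_r(t_1)+\iint_{E_r\cap\{t<t_1\}}\Phi w_r\cD,\label{Mt}\\
N(r)=\int_0^r\frac m{\varrho^{m+1}}\Big(\iint_{E_\varrho}p\,\cD\Big)\D\varrho.\label{N}
\end{gather}
In particular, $\cM(r)=N(r)+\liminf_{t\nearrow0}J_r(t)\in[0,\infty]$.
\end{prop}
\begin{proof}
On $E_r$ we have $\Phi Lw_r=r^{-m}p\,(\sigma'-Lf)$ and $\Phi\nabla w_r=r^{-m}p\,\xi$. Since $J_r(-r^2/4\pi)=0$, integrating (\ref{basic}) with $\chi=w_r$ gives (\ref{Mt}). Next, $E_\varrho=\{\Phi/p>\varrho^{-m}\}$, so that
\[
\Phi w_r=p\left(\Phi/p-r^{-m}\right)_+=p\int_0^rm\varrho^{-m-1}\mathbf{1}_{E_\varrho}\D\varrho.
\]
Tonelli's theorem gives (\ref{N}).
\end{proof}

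\chapter{Local monotonicity without summability}
In view of Proposition \ref{trunc}, the task is to show that $\liminf J_r(t)$ does not depend on $r$ as long as $N(r)$ is finite. We have no a priori bound on the energy near the lateral boundary of the heat ball, and \S\ref{waves} shows that $J_r$ may oscillate without bound. We therefore compare $w_r$ with a cut-off that varies across the whole width of the heat ball. For a positive function $\theta=\theta(t)$ let
\[
w[\theta]=(1-e^{f-\theta})_+,\qquad\chi[\theta]=(1-f/\theta)_+\,w[\theta].
\]
Both are non-decreasing in $\theta$ and tend to $1$ as $\theta\to\infty$. For $-r^2/4\pi<t<0$ put
\[
K_r(t)=\int\en\Phi\,\chi[\sigma_r]\leq J_r(t),\qquad\text{and let}\qquad c_m=1+\frac{32}m.
\]

\begin{lem}\label{key}
Let $(A,u)$ be a smooth solution of \textup{(\ref{ymhf})} on $E_{r_0}$ and let $r<r_0$. Suppose $\theta$ is a $C^1$ function on a time interval with $0<\theta\leq\sigma_r$ and $\theta'\geq\sigma'/2$. Then almost everywhere on this interval
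\begin{equation}\label{back}
\frac{\D}{\D t}\int\en\Phi\,\chi[\theta]\geq\frac{\sigma'}{8\theta}\int\en\Phi\left(w[\theta]-\chi[\theta]\right)-c_m\int\Phi w_r\cD.
\end{equation}
\end{lem}
\begin{proof}
We work on $\{f<\theta\}$ and abbreviate $w=w[\theta]$, $h=1-f/\theta$ and $\chi=hw$. By (\ref{eik}), $\theta'-\kappa\theta\geq\sigma'/4$. Hence
\[
Lw=e^{f-\theta}(\theta'-Lf)\geq0,\qquad Lh\geq\frac f{\theta^2}(\theta'-\kappa\theta)\geq\frac{\sigma'f}{4\theta^2},
\]
and so
\begin{equation}\label{Lchi}
L\chi\geq\frac{\sigma'fw}{4\theta^2}=\frac{\sigma'}{4\theta}(w-\chi).
\end{equation}
Since $ze^{-z}\leq1-e^{-z}$ for $z\geq0$, we also have
\[
|\nabla\chi|=\frac{|\nabla f|}\theta\left(w+(\theta-f)e^{f-\theta}\right)\leq\frac{2w|\nabla f|}\theta.
\]
By (\ref{eik}) and (\ref{Lchi}) it follows that $|\nabla\chi|^2\leq\frac{32}m\,w\,L\chi$. Thus (\ref{Q}) and Young's inequality give
\[
|\langle\cF_{\nabla\chi},S\rangle|\leq\sqrt{2\en}\,|\nabla\chi||S|\leq\frac12\en\,L\chi+\frac{32}mw|S|^2.
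\]
Insert this into (\ref{basic}), and use (\ref{Lchi}), $\chi\leq w\leq w_r$ and $|S|^2\leq\cD$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq2$ and $m>0$, and let $(A,u)$ be any smooth solution of \textup{(\ref{ymhf})} on $E_{r_0}$. Then for all $0<r_1<r_2<r_0$ the identity
\begin{equation}\label{mono}
\cM(r_2)=\cM(r_1)+\int_{r_1}^{r_2}\frac m{r^{m+1}}\Big(\iint_{E_r}p\,\cD\Big)\D r
\end{equation}
holds in $[0,\infty]$. Moreover, for every $r<r_0$,
\begin{equation}\label{coerc}
\sup_{-r^2/4\pi<t<0}K_r(t)\leq c_m\,\cM(r),
\end{equation}
and if $\cM(r)<\infty$, then $\lim_{t\nearrow0}K_r(t)$ exists and equals $\lim_{\varrho\searrow0}\cM(\varrho)$.
\end{thm}

\begin{rmk}
If $\cM(r_2)<\infty$, the non-decreasing function $r\mapsto\iint_{E_r}p\,\cD$ is finite for $r<r_2$, and it is continuous there by dominated convergence. Hence $\cM$ is $C^1$ on $(0,r_2)$, with
\[
\cM'(r)=\frac m{r^{m+1}}\iint_{E_r}p\,\cD.
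\]
For $M=\mathbb{R}^n$, $n>4$ and $m=n-4$, the summability hypothesis of \cite{Af16} makes the integral in (\ref{defM}) absolutely convergent \cite[Remark 3.4]{Af16}, so we recover (\ref{afuni}).
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
If $N(r_2)=\infty$, both sides of (\ref{mono}) are infinite, by (\ref{N}) and the inequality $\cM\geq N$. Likewise (\ref{coerc}) is trivial if $N(r)=\infty$. So fix $r$ with $N(r)<\infty$ and put
\[
\Lambda(t_1)=c_m\iint_{E_r\cap\{t>t_1\}}\Phi w_r\cD,
\]
which tends to $0$ as $t_1\nearrow0$.

By Lemma \ref{key} with $\theta=\sigma_r$, the function $K_r-\Lambda$ is non-decreasing. Therefore $\Theta_r=\lim_{t\nearrow0}K_r(t)$ exists in $[0,\infty]$, and
\begin{equation}\label{Kbound}
K_r(t)\leq\Theta_r+\Lambda(t).
\end{equation}
We claim that $\liminf_{t\nearrow0}J_r(t)=\Theta_r$. Since $J_r\geq K_r$, we may assume that $\Theta_r<\infty$. Integrating (\ref{back}) from any $t_1\in(-r^2/4\pi,0)$ then gives
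\begin{equation}\label{logint}
\int_{t_1}^0(J_r-K_r)\frac{\sigma'}{\sigma_r}\D t\leq8\left(\Theta_r+\Lambda(t_1)\right)<\infty.
\end{equation}
But $\int_{t_1}^0\sigma'/\sigma_r\D t=\infty$, because $\sigma_r(t)\to\infty$. Hence $\liminf(J_r-K_r)=0$, which proves the claim. By Proposition \ref{trunc},
\begin{equation}\label{rep}
\cM(r)=\Theta_r+N(r).
\end{equation}
Together with (\ref{Kbound}), this proves (\ref{coerc}).

Now let $\varrho<r$. Then $N(\varrho)<\infty$, so (\ref{rep}) holds for $\varrho$ too, and $\Theta_\varrho\leq\Theta_r$ because $K_\varrho\leq K_r$. To reverse this inequality, apply Lemma \ref{key} on $[t_1,0)$ with
\[
\theta(t)=\tfrac12\left(\sigma_r(t)+\sigma_r(t_1)\right).
\]
This function equals $\sigma_r$ at $t_1$. It is less than $\sigma_\varrho$ for $t$ near $0$, since $\sigma_r-\sigma_\varrho$ is constant. For such $t$,
\[
K_r(t_1)\leq\Big(\int\en\Phi\,\chi[\theta]\Big)(t)+\Lambda(t_1)\leq K_\varrho(t)+\Lambda(t_1).
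\]
Letting first $t\nearrow0$ and then $t_1\nearrow0$ gives $\Theta_r\leq\Theta_\varrho$. Thus $\cM(\varrho)=\Theta_r+N(\varrho)$ for all $\varrho\leq r$. By (\ref{N}), this gives both (\ref{mono}) and the last assertion.
\end{proof}

\begin{rmk}
The lower limit in (\ref{defM}) becomes a limit if the truncation is sufficiently gradual. Replace the restriction $t<t_1$ by the factor $\min\{1,(1-j^{-1}\log\sigma_r)_+\}$. By Fubini's theorem the result is
\[
\frac1j\int_{\{1\leq\sigma_r\leq e^j\}}\cM(r,t)\frac{\sigma'}{\sigma_r}\D t.
\]
This tends to $\cM(r)$ as $j\to\infty$: trivially if $\cM(r)=\infty$, and by (\ref{Mt}), (\ref{logint}) and (\ref{rep}) otherwise.
\end{rmk}

The local and global quantities agree on self-similar solutions \cite[Proposition 2.2]{Af16}. We can now compare them on arbitrary ancient solutions. Kunikawa \cite{Ku} proved the analogous statement for the mean curvature flow, assuming the global quantity to be finite at each time. The estimate (\ref{coerc}) makes such an assumption unnecessary here.

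\begin{cor}
Let $(A,u)$ be a smooth solution on $\mathbb{R}^n\times(-\infty,0)$ and let $\cH(t)=\int_{\mathbb{R}^n}\en\Phi\in[0,\infty]$. Then $\sup_r\cM(r)=\sup_t\cH(t)$. If this value is finite, then also $\lim_{r\searrow0}\cM(r)=\lim_{t\nearrow0}\cH(t)$.
\end{cor}
\begin{proof}
As $r\to\infty$ we have $K_r(t)\nearrow\cH(t)$, so $\sup\cH\leq c_m\sup\cM$. We may therefore assume that $\cH$ is bounded. Use (\ref{basic}) with $\chi=\eta((x-X)/R)^2$, where $\eta$ is a standard cut-off equal to $1$ on the unit ball. Then $|L\chi|\leq C\tau^{-1}\mathbf{1}_{\{d\geq R\}}$ and $|\langle\cF_{\nabla\chi},S\rangle|\leq CR^{-1}(\en+\chi\cD)$. Letting $R\to\infty$ gives Hong's formula
\[
\cH(t_1)=\cH(t_2)+\int_{t_1}^{t_2}\!\!\int\Phi\cD\qquad(t_1<t_2<0).
\]
In particular, $\cH(0-)$ exists and $\sup\cH=\cH(0-)+\iint\Phi\cD$. All $N(r)$ are thus finite, and $\Theta=\Theta_r$ is independent of $r$. Clearly $\Theta\leq\cH(0-)$. Letting $r\to\infty$ in (\ref{Kbound}) gives $\cH(t)\leq\Theta+c_m\int_t^0\!\int\Phi\cD$, so $\Theta=\cH(0-)$. Finally $N(r)\nearrow\iint\Phi\cD$ as $r\to\infty$, and (\ref{rep}) completes the proof.
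\end{proof}

\chapter{Regularity from a single heat ball}
From now on $M=\mathbb{R}^n$ and $X=0$. In this section we assume that $U\in C^2(V)$ has Hessian $U''\geq-\lambda$ for some $\lambda\geq0$. This covers $U=0$ and the Higgs potential $\frac14(1-|v|^2)^2$. Constants may depend on $n$, $\mathfrak{g}$ and the representation $V$, but not on $U$.

For $c>0$, the rescaling
\begin{equation}\label{scale}
A\mapsto cA(cx,c^2t),\qquad u\mapsto cu(cx,c^2t),\qquad U\mapsto c^4U(\cdot/c)
\end{equation}
preserves (\ref{ymhf}). It replaces $\en$, $\lambda$ and $\cM(r)$ by $c^4\en(cx,c^2t)$, $c^2\lambda$ and $\cM(cr)$. With $\Delta=\nabla_i\nabla_i$ and $*$ denoting fixed bilinear maps, differentiating (\ref{ymhf}) gives
\begin{align*}
(\partial_t-\Delta)F_{ij}&=(F*F+\nabla u*\nabla u)_{ij}-u\odot(F_{ij}\cdot u),\\
(\partial_t-\Delta)\nabla_ju&=2F_{ji}\cdot\nabla_iu-(u\odot\nabla_ju)\cdot u-U''(u)\nabla_ju,\\
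(\partial_t-\Delta)U(u)&=-|U'(u)|^2-\langle U''(u)\nabla_iu,\nabla_iu\rangle.
\end{align*}
When paired with $F_{ij}$ and $\nabla_ju$, the terms containing $\odot$ contribute $-|F_{ij}\cdot u|^2$ and $-|u\odot\nabla_ju|^2$. Writing $q=(|F|^2+|\nabla u|^2)^{1/2}$ and using Kato's inequality, we obtain
\begin{equation}\label{boch}
(\partial_t-\Delta)\en\leq C(\sqrt{\en}+\lambda)\en,\qquad(\partial_t-\Delta)q\leq C(\sqrt{\en}+\lambda)q\quad\text{where }q>0.
\end{equation}

We need the standard $\eps$-regularity lemma on the cylinders $P_R(x,t)=\overline{B_R(x)}\times[t-R^2,t]$. We include the proof, which follows \cite{Sc,St}, to cover the present class of potentials.

\begin{lem}\label{epsreg}
There are $\eps_1,C>0$ with the following property. If $(A,u)$ is a smooth solution near $P_R(x_0,t_0)$, $\lambda R^2\leq1$ and
\[
\mathcal{E}:=\sup_{t_0-R^2\leq t\leq t_0}R^{4-n}\int_{B_R(x_0)}\en(\cdot,t)\leq\eps_1,
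\]
then $\en(x_0,t_0)\leq C\mathcal{E}R^{-4}$.
\end{lem}
\begin{proof}
We may take $R=1$ and $(x_0,t_0)=(0,0)$. Let $z_1=(x_1,t_1)\in P_{1/2}(0,0)$ and $0<\varrho\leq\frac14$. Apply (\ref{basic}) with vertex $(x_1,t_1+\varrho^2)$ and $\chi=\eta^2$, where $\eta\in C_0^\infty(B_1)$ equals $1$ on $B_{3/4}$. On the support of $\nabla\eta$, both $\Phi$ and $\nabla\Phi$ are uniformly bounded, so for $-1\leq t\leq t_1$
\[
\frac{\D}{\D t}\int\en\Phi\eta^2\leq2\int\en\left(\eta\nabla\eta\cdot\nabla\Phi+\Phi|\nabla\eta|^2\right)\leq C\mathcal{E}.
\]
Since $\Phi\leq C$ at time $-1$ and $\Phi\geq\varrho^{4-n}/C$ on $P_\varrho(z_1)$, it follows that $\varrho^{2-n}\iint_{P_\varrho(z_1)}\en\leq C\mathcal{E}$.

Let $l(x,t)=\frac12-\max\{|x|,\sqrt{-t}\}$, and choose $z_1$ to maximise $l^4\en$ on $P_{1/2}(0,0)$. We may assume that the maximum is positive. Take $\varrho=\min\{l(z_1)/2,\en(z_1)^{-1/4}\}$. On $P_\varrho(z_1)$ we have $\en\leq16\en(z_1)\leq16\varrho^{-4}$, and hence $(\partial_t-\Delta)\en\leq C\varrho^{-2}\en$. The mean-value inequality for subsolutions of the heat equation gives $\varrho^4\en(z_1)\leq C\mathcal{E}$. If $C\eps_1<1$, this forces $\varrho=l(z_1)/2$, and then $\en(0,0)\leq16\,l(z_1)^4\en(z_1)\leq256\,C\mathcal{E}$.
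\end{proof}

\begin{thm}\label{reg}
Let $m>4$ and $0<m'<(m-4)/2$. There are $\eps_0,C>0$, depending only on $n$, $m$, $m'$, $\mathfrak{g}$ and $V$, with the following property. If $(A,u)$ is a smooth solution of \textup{(\ref{ymhf})} on $E^m_{r_0}$, and $r<r_0$ satisfies $\lambda r^2\leq1$ and $\cM(r)\leq\eps_0$, then
\[
|F|^2+|\nabla u|^2\leq Cr^{-4}\cM(r)\qquad\text{on }E^{m'}_{r/2}.
\]
\end{thm}
\begin{rmk}
The theorem applies to the classical heat balls ($m=n$) when $n>4$, and to those of \cite{Af16} when $n>8$.
\end{rmk}
\begin{proof}[Proof of Theorem \ref{reg}]
By (\ref{scale}) we may assume that $r^2=4\pi$ and $\lambda\leq1$. Put $\eps=\cM(r)\leq1$, $s=\log(1/\tau)$, $\beta=m/2$ and $\nu=m'/2$. Then $\sigma_r=\beta s$ and $2(1+\nu)<\beta$. Fix $0<\delta\leq\frac14\min\{1,\nu\}$ so small that
\[
\gamma:=1+\nu+\delta\qquad\text{satisfies}\qquad b:=2\gamma+8\delta<\beta.
\]
Where $s\geq\frac12$ and $f\leq bs$, the cut-off $\chi[\sigma_r]$ is bounded below by a positive constant. Thus (\ref{coerc}) gives
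\begin{equation}\label{gauss}
\int_{\{f\leq bs\}}\en\,e^{-f}\leq C\eps\,\tau^{\frac{n-4}2}\qquad\text{for }s\geq\tfrac12.
\end{equation}
For $-1/e\leq t_*<0$ define
\[
\Omega_*=\{s\geq1,\ f\leq\gamma s,\ t\leq t_*\},\qquad\cB=\cB(t_*)=\max_{\Omega_*}\tau^{2-\delta}\en.
\]
We shall show that, if $\eps_0$ is small, $\cB\leq1$ implies $\cB\leq C\eps$. So assume that $\cB\leq1$. All constants and thresholds below are independent of $t_*$ and of the solution.

\medskip\noindent\textit{Step 1: a barrier.} Let $z$ be either $\tau\en$ or $q$. We claim that
\begin{equation}\label{inner}
z\leq C\max_{\Omega_*}(\tau z)\qquad\text{on }\Omega_*\cap\{f\leq\nu s\}.
\end{equation}
By (\ref{boch}), $(\partial_t-\Delta)z\leq C\tau^{\delta/2-1}z$ where $z>0$. The coefficient is integrable in time. Hence, after multiplication by a function of $t$ with values in $[1/C,1]$, $z$ is a subsolution of the heat equation where it is positive. Let $\alpha=(1+\nu)/\gamma<1$. Then
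\[
(\partial_t-\Delta)(\tau^\nu e^{\alpha f})=\tau^{\nu-1}e^{\alpha f}\left(\alpha(1-\alpha)f-\nu-\tfrac{\alpha n}2\right)\geq-C\tau^{\nu-1}.
\]
So $H=\tau^\nu e^{\alpha f}+C_1(1-\tau^\nu)+3$ is a supersolution for a suitable $C_1>0$. On the parabolic boundary of $\Omega_*$, where $f=\gamma s$ or $s=1$, we have $H\geq1/\tau$. The maximum principle gives $z\leq CH\max_{\Omega_*}(\tau z)$ on $\Omega_*$. Since $H\leq C_1+4$ where $f\leq\nu s$, this proves (\ref{inner}). In particular,
\begin{equation}\label{innere}
\en\leq C\cB/\tau\qquad\text{on }\Omega_*\cap\{f\leq\nu s\}.
\end{equation}

\medskip\noindent\textit{Step 2: an energy estimate on a wider region.} Let $t_0\leq t_*$, $\tau_0=-t_0$ and $s_0=\log(1/\tau_0)$. We claim that, if $s_0$ is sufficiently large,
\begin{equation}\label{wide}
\int_{\{f\leq(\gamma+\delta)s_0\}}\en(\cdot,t_0)\leq C(\cB+\eps)\,\tau_0^{\frac{n-4}2+2\delta}.
\end{equation}
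The domain of integration is the ball of radius $\varrho$, where $\varrho^2=4(\gamma+\delta)s_0\tau_0$. We use a truncated weight of Davies-Gaffney type \cite{Da} on the time interval $\tau_0\leq\tau\leq\tau_1$, where $\tau_1=128(\gamma+\delta)\tau_0/\nu$. Namely, let
\[
\hat\tau=\frac{\gamma+\delta}{\gamma+2\delta}\,\tau_0,\qquad v=\frac{(|x|-\varrho)_+^2}{4(\tau-\hat\tau)},\qquad v_0=(\gamma+5\delta)s_0,\qquad\zeta=(e^{-v}-e^{-v_0})_+.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{fv}
f\leq v+\frac{\varrho^2}{4\hat\tau}=v+(\gamma+2\delta)s_0.
\end{equation}
On this time interval $s_0-s$ is bounded. So for large $s_0$ we have $f\leq(2\gamma+7\delta)s_0\leq bs$ on the support of $\zeta$. Next, $\partial_tv=|\nabla v|^2=v/(\tau-\hat\tau)$. Where $\zeta>0$, we therefore have, by (\ref{fv}),
\[
\zeta\partial_t\zeta+|\nabla\zeta|^2=|\nabla v|^2e^{-v-v_0}\leq Cs_0\,\tau_0^{3\delta-1}e^{-f}.
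\]
By (\ref{energy}), (\ref{Q}) and Young's inequality,
\[
\frac{\D}{\D t}\int\en\zeta^2=\int\left(2\en\zeta\partial_t\zeta-2\zeta\langle\cF_{\nabla\zeta},Z\rangle-\zeta^2|Z|^2\right)\leq2\int\en\left(\zeta\partial_t\zeta+|\nabla\zeta|^2\right).
\]
Integrating in time and using (\ref{gauss}), we obtain
\[
\int(\en\zeta^2)(\cdot,t_0)\leq\int(\en\zeta^2)(\cdot,-\tau_1)+C\eps s_0\,\tau_0^{\frac{n-4}2+3\delta}.
\]

It remains to estimate the first term on the right. Let $s_1=\log(1/\tau_1)$, which we may assume to exceed $\max\{1,s_0/2\}$. By (\ref{innere}), the set $\{f\leq\nu s_1\}$ contributes at most $C\cB s_0^{n/2}\tau_0^{\frac{n-4}2+1}$. On its complement $|x|^2\geq2\nu s_0\tau_1=64\varrho^2$. Hence $2v\geq2(\frac78)^2f\geq\frac32f$ there, and so $\zeta^2\leq\tau_1^{\nu/2}e^{-f}$. By (\ref{gauss}), the complement contributes at most $C\eps\tau_0^{\frac{n-4}2+\frac\nu2}$. Since $2\delta\leq\frac12\min\{1,\nu\}$ and $\zeta\geq\frac12$ on $B_\varrho$, this proves (\ref{wide}).

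\medskip\noindent\textit{Step 3: conclusion.} Let $(x,t)\in\Omega_*$ with $s=\log(1/\tau)$ large. On $P_{\sqrt\tau}(x,t)$ the function $f$ is at most $(\sqrt{\gamma s}+\frac12)^2\leq(\gamma+\delta)(s-\log2)$, so (\ref{wide}) controls every time slice of this cylinder. Lemma \ref{epsreg} applies with $\mathcal{E}\leq C(\cB+\eps)\tau^{2\delta}$. Thus there is a constant $\tau_2\in(0,1/e)$ such that
\[
\tau^{2-\delta}\en\leq C(\cB+\eps)\tau^\delta\leq\tfrac12(\cB+\eps)\qquad\text{on }\Omega_*\cap\{\tau\leq\tau_2\}.
\]
The set $\{s\geq1,\ f\leq\gamma s,\ \tau\geq\tau_2\}$ is a fixed compact subset of $\{s>\frac12,\ f<bs\}$. If $\eps_0$ is small, (\ref{gauss}) and Lemma \ref{epsreg}, applied to cylinders of a fixed size, give $\en\leq C_2\eps$ on this set. Here we take $C_2\geq1$, and this bound does not use the assumption $\cB\leq1$.

Consequently $\cB(-1/e)\leq C_2\eps$, and $\cB(t_*)\leq1$ implies $\cB(t_*)\leq C_2\eps$. Require also that $C_2\eps_0\leq\frac12$. Since $\cB$ is continuous in $t_*$, it follows that $\cB(t_*)\leq C_2\eps$ for all $t_*$. Hence $\tau q\leq\sqrt{2C_2\eps}$ on every $\Omega_*$. Now (\ref{inner}) with $z=q$ gives $q\leq C\sqrt\eps$ on $\{s\geq1,\ f\leq\nu s\}$. This set contains $E^{m'}_{r/2}=\{f<\nu(s-\log4)\}$.
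\end{proof}

\chapter{Plane waves and sharpness}\label{waves}
A single abelian construction shows that Theorems \ref{main} and \ref{reg} are sharp in the senses described in the introduction.

\begin{thm}\label{sharp}
Let $n\geq2$ and $m>0$. There is a smooth solution $A$ of the Yang-Mills flow on $\mathbb{R}^n\times(-\infty,0)$, every real multiple of which is again a solution, such that for every $r>0$:
\begin{enumerate}
\item $\cM(r)<\infty$, but $\limsup_{t\nearrow0}\cM(r,t)=\infty$;
\item if $m\leq4$, then $|F|(0,t)\to\infty$ as $t\nearrow0$;
\item if $m>4$, then $F$ is unbounded on $E_r^{(m-4)/2}$.
\end{enumerate}
\end{thm}
\begin{rmk}
Replacing $A$ by $cA$ multiplies $\cM(r)$ by $c^2$, so $\cM(r)$ may be made arbitrarily small. By the first assertion, the integrand in (\ref{defM}) is not summable on any heat ball. For $m=n-4$ the hypothesis of \cite[Theorem 3.3]{Af16} therefore fails, and yet (\ref{mono}) holds with all terms finite.
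\end{rmk}
\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\beta=m/2$, $\nu=(\beta-2)/2$ and $s=\log(1/\tau)$. For $k\geq1$ let $s_k=2^k$ and $\ell_k=(\beta s_ke^{s_k})^{1/2}$. Fix a unit vector $\Xi\in\mathfrak{g}$ and set
\[
\varphi_k=\exp(\ell_kx^1+\ell_k^2t),\qquad A^{(k)}=\ell_k^{-1}\varphi_k\,\Xi\otimes\textup{d}x^2.
\]
For connections of the form $\varphi(x^1,t)\,\Xi\otimes\textup{d}x^2$, the Yang-Mills flow is the heat equation for $\varphi$, and $F$ and $S$ are linear in $\varphi$. So each $A^{(k)}$ is a solution, with $F^{(k)}_{12}=\varphi_k\Xi$. In the variables $y=x/(2\sqrt\tau)$, $\mu=\ell_k\sqrt\tau$ and $\bar\mu=(\mu,0,\dots,0)$, we have $f=|y|^2$ and
\begin{gather*}
\Phi\D x=C_n\tau^2e^{-|y|^2}\D y,\qquad\varphi_k=e^{|y|^2-|y-\bar\mu|^2},\\
|S^{(k)}|^2=\tau^{-1}\left((y^1-\mu)^2+(y^2)^2\right)\varphi_k^2\leq\tau^{-1}|y-\bar\mu|^2\varphi_k^2.
\end{gather*}
Fix $r$, on which constants may now depend. Note that $\sigma_r-\beta s$ is constant and that $\mu^2=\beta s_ke^{s_k-s}$. We claim that, for large $k$,
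\begin{equation}\label{wave}
N^{(k)}(r)\leq Cs_k^{-1}e^{2\nu s_k},\qquad J^{(k)}_r(-e^{-s_k})\geq C^{-1}s_k^{-1/2}e^{2\nu s_k}.
\end{equation}

For the first estimate, use $|z|^2e^{-2|z|^2}\leq Ce^{-\frac74|z|^2}$ and the fact that the integral of $e^{-\frac14|y-\bar\mu|^2}$ over any sphere is at most a dimensional constant. In polar coordinates this gives
\[
N^{(k)}(r)\leq C\int_{\{\sigma_r>0\}}\tau^2\int_0^{\sqrt{\sigma_r}}e^{\varrho^2-\frac32(\varrho-\mu)^2}\D\varrho\D s.
\]
The exponent equals $3\mu^2-\frac12(\varrho-3\mu)^2$. For $s\geq s_k+2$ we have $3\mu^2\leq\beta s_k/2$, so this range contributes at most $Ce^{(\beta/2-2)s_k}\leq Cs_k^{-1}e^{2\nu s_k}$. For $s\leq s_k+2$ we have $\varrho\leq R$, where $R^2=\beta s_k+C$. Changing variables from $s$ to $\mu$ bounds the contribution of this range by
\[
C\ell_k^{-4}\int_0^Re^{\varrho^2}\int_0^\infty\mu^3e^{-\frac32(\varrho-\mu)^2}\D\mu\D\varrho\leq C\ell_k^{-4}R^3\cdot\frac{e^{R^2}}R\leq Cs_k^{-1}e^{2\nu s_k}.
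\]
For the second estimate, take $s=s_k$, so that $\sigma_r-\mu^2$ is independent of $k$. For large $k$, the set $\{\sigma_r-2\leq|y|^2\leq\sigma_r-1,\ |y-\bar\mu|\leq1\}$ has volume at least $1/(C\mu)$. On it $\varphi_k^2e^{-|y|^2}w_r\geq e^{\mu^2}/C$. This proves (\ref{wave}).

Now let
\[
A=\sum_{k\geq1}a_kA^{(k)},\qquad a_k=s_k^{3/8}e^{-\nu s_k}.
\]
Since $a_k\leq C\ell_k^2$, the series converges with all derivatives locally uniformly on $\{t<0\}$, and $A$ and its multiples are solutions. Each $A^{(k)}$ is smooth across $t=0$. Hence $N^{(k)}(r)<\infty$ and $K_r^{(k)}(t)\to0$ as $t\nearrow0$, and (\ref{Kbound}) gives $K_r^{(k)}\leq c_mN^{(k)}(r)$. By Minkowski's inequality and (\ref{wave}),
\[
\sqrt{N(r)}\leq\sum_ka_k\sqrt{N^{(k)}(r)}\leq C\sum_ks_k^{-1/8}<\infty,\qquad\sqrt{K_r(t)}\leq\sum_ka_k\sqrt{K_r^{(k)}(t)}.
\]
The last sum tends to $0$ as $t\nearrow0$ by dominated convergence. Thus $\cM(r)=N(r)<\infty$ by (\ref{rep}). On the other hand, $|F|=\sum_ka_k\varphi_k$ has positive terms, so (\ref{Mt}) and (\ref{wave}) give
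\[
\cM(r,-e^{-s_k})\geq a_k^2\,J_r^{(k)}(-e^{-s_k})\geq C^{-1}s_k^{1/4}\longrightarrow\infty.
\]
This proves the first assertion.

If $m\leq4$, then $\nu\leq0$ and $a_k\geq1$. Hence $|F|(0,t)=\sum_ka_ke^{-\ell_k^2\tau}\to\infty$ as $t\nearrow0$.

If $m>4$, then $0<\nu<\beta$ and $E_r^{(m-4)/2}=\{f<\nu s+c\}$ for a constant $c$. For large $k$ there is $s\geq s_k$ at which $\mu^2=\nu s+c-1$. At that time the point $y=\bar\mu$ lies in this heat ball, and there
\[
|F|\geq a_ke^{\mu^2}\geq e^{c-1}s_k^{3/8}\longrightarrow\infty.\qedhere
\]
\end{proof}

Finally, the value $\infty$ must be allowed in Theorem \ref{main}. If we take $a_k=\ell_k^3$ instead, the series still defines a smooth solution for $t<0$. Integrating over $\{|y|\leq1\}$ gives $K_r(-\ell_k^{-2})\geq\ell_k^2/C$ for large $k$, so $\cM\equiv\infty$ by (\ref{coerc}).

\end{document}
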